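\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\dive{\mathop{\rm div}\nolimits}
\def\<{\langle}
\def\>{\rangle}

\title[Sharp low frequency resolvent estimates]{Sharp low frequency resolvent estimates for elliptic operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a uniformly elliptic operator on $\R^d$ with bounded measurable coefficients. Up to a short range term, we assume a virial inequality and a Dini type regularity along rays. No angular regularity and no limit at infinity are required. For $d\ge 3$, we show that
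\begin{equation*}
\Vert\<x\>^{-\alpha}(P-z)^{-1}\<x\>^{-\beta}\Vert\lesssim 1
\end{equation*}
for small $z\in\C\setminus\R$ if and only if $\alpha,\beta>1/2$ and $\alpha+\beta\ge 2$. More generally, we find the exact low frequency size of $\<x\>^{-\alpha}(P-z)^{-k}\<x\>^{-\beta}$ for all $d$, $k$, $\alpha$ and $\beta$. For $k=1$, counterexamples show that the Dini conditions and the virial constant are optimal.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth long range perturbation $P$ of the Euclidean Laplacian, much is known about the resolvent near zero energy. After the work of Bouclet \cite{Bo1} on operators in divergence form, Bony and H\"afner \cite{BoHa} showed for $d\ge3$ that $\<x\>^{-\alpha}(P-z)^{-1}\<x\>^{-\beta}$ stays bounded when $\alpha,\beta>1/2$ and $\alpha+\beta>2$ (see also \cite{RoTa}). Bouclet and Royer \cite{BoRo} reached the point $\alpha=\beta=1$, and Vasy \cite{Va} obtained estimates in b-Sobolev spaces with no loss of decay, which corresponds to the line $\alpha+\beta=2$. For the $k$-th power of the resolvent, Bouclet and Burq \cite{BoBu} proved the optimal bound in $z$ when $d\ge2$ and $\alpha=\beta>k$, and Royer \cite{Ro} identified the leading term.

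Less is known for rough coefficients. Marzuola, Metcalfe and Tataru \cite{MMT} proved estimates in dyadic spaces for asymptotically flat $C^2$ metrics. Measurable coefficients which are Euclidean outside a ball were treated by Ben-Artzi \cite{Be} and, under monotonicity conditions along rays, by Graham, Pembery and Spence \cite{GPS}. Jayasinghe, Morgan, Shapiro and Yang \cite{JMSY} allow a bounded wave speed equal to $1+O(\<x\>^{-2-\delta})$, with $\alpha=\beta>1$. In connection with wave decay, they ask about low regularity analogues of the perturbations of \cite{BoHa}. Here we determine the low frequency size of the weighted resolvent and of its powers for coefficients which need neither be continuous nor converge at infinity.

Let $d\ge1$. As in \cite{BoHa}, the operator is
\begin{equation}\label{a1}
P=-b\dive(G\nabla b),
\end{equation}
but the real function $b$ and the real symmetric matrix $G$ are now only measurable, with
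\begin{equation}\tag{H1}\label{h1}
C^{-1}I_d\le G(x)\le CI_d\quad\text{and}\quad C^{-1}\le b(x)\le C .
\end{equation}
Thus $P$ is the self-adjoint operator on $L^2(\R^d)$ associated with the form $\int G\nabla(bu)\cdot\nabla(b\bar u)\,dx$ on $b^{-1}H^1$. We set $n=b^{-2}$, $X=x\cdot\nabla$ and $B_R=\{|x|<R\}$.

Fix an integer $k\ge1$. We suppose that there is a second pair $(G_0,b_0)$ satisfying \eqref{h1}, with $n_0=b_0^{-2}$, which has three properties. First, it differs from $(G,b)$ by a short range term:
\begin{equation}\tag{H2}\label{h2}
\sum_{j\ge0}2^{jk}\big\Vert\,|G-G_0|+|b-b_0|\,\big\Vert_{L^\infty(2^j\le|x|\le2^{j+1})}<\infty .
\end{equation}
Second, it satisfies a virial inequality:
\begin{equation}\tag{H3}\label{h3}
XG_0\le aG_0\quad\text{and}\quad Xn_0\ge-a'n_0,\qquad\text{with } a,a'\ge0,\quad a+a'<2 .
\end{equation}
Third, it has some regularity along rays. For a bounded function $m$, let
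\begin{equation*}
\omega(m;r,\tau)=\mathop{\rm ess\,sup}_{r\le|x|\le2r}\ \inf_{\deg p\le k}\ \sup_{|t|\le\tau}|m(e^tx)-p(t)| ,
\end{equation*}
the infimum being over polynomials $p$. We ask that, for $m=G_0$ and $m=n_0$,
\begin{equation}\tag{H4}\label{h4}
Xm,\dots,X^km\in L^\infty\quad\text{and}\quad\sup_{h>0}\int_0^1\omega(m;h/\tau,\tau)\frac{d\tau}{\tau^{k+1}}<\infty .
\end{equation}
Remark~\ref{rem1} gives simple sufficient conditions. They cover, for every $k$, all the operators of \cite{BoHa}.

\begin{theorem}\sl\label{th1}
Assume \eqref{h1}--\eqref{h4} with $k=1$. There is $\lambda_0>0$ such that the following statements hold uniformly in $R,R'>0$ and $z\in\C\setminus\R$, $|z|\le\lambda_0^2$.

$i)$ If $d\ge2$, then
\begin{equation}\label{b1}
\big\Vert\one_{B_R}(\sqrt P-z)^{-1}\one_{B_{R'}}\big\Vert\lesssim\sqrt{RR'} .
\end{equation}

$ii)$ If $d\ge1$, then
\begin{equation}\label{b2}
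\big\Vert\one_{B_R}(P-z)^{-1}\one_{B_{R'}}\big\Vert\lesssim|z|^{-1/2}\sqrt{RR'} .
\end{equation}

$iii)$ If $d\ge3$, then
\begin{equation}\label{b3}
\big\Vert\<x\>^{-\alpha}(P-z)^{-1}\<x\>^{-\beta}\big\Vert\lesssim1
\end{equation}
if and only if $\alpha,\beta>1/2$ and $\alpha+\beta\ge2$.
\end{theorem}

The last two parts are special cases of the next theorem. Put $\widetilde\alpha=\min(\alpha,d/2)$, $\widetilde\beta=\min(\beta,d/2)$ and $\sigma=2k-\widetilde\alpha-\widetilde\beta$. Let $\nu\in\{0,1,2\}$ count how many of $\alpha,\beta$ equal $d/2$. Let $\ell(\alpha)=0$ if $\alpha<d/2$, $\ell(d/2)=1$, and $\ell(\alpha)=1/2$ if $\alpha>d/2$.

\begin{theorem}\sl\label{th2}
Let $d,k\ge1$ and assume \eqref{h1}--\eqref{h4}. There is $\lambda_0\in\,]0,1/4]$ with the following properties, where $0<\lambda\le\lambda_0$ and $z\in\C\setminus[0,+\infty[$.

$i)$ For $|z|=\lambda^2$ and $R,R'>0$,
\begin{equation}\label{b4}
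\big\Vert\one_{B_R}(P-z)^{-k}\one_{B_{R'}}\big\Vert\lesssim\lambda^{-k}\sqrt{RR'}\,(R+R'+\lambda^{-1})^{k-1}.
\end{equation}

$ii)$ If $\alpha,\beta>k-1/2$, then
\begin{equation}\label{b5}
\sup_{|z|=\lambda^2}\big\Vert\<x\>^{-\alpha}(P-z)^{-k}\<x\>^{-\beta}\big\Vert\asymp
\left\{\begin{aligned}
&1&&\sigma<0,\\
&|\log\lambda|^{\ell(\alpha)+\ell(\beta)}&&\sigma=0,\\
&\lambda^{-\sigma}|\log\lambda|^{\nu/2}&&\sigma>0.
\end{aligned}\right.
\end{equation}

$iii)$ If $\min(\alpha,\beta)\le k-1/2$, then $\Vert\<x\>^{-\alpha}(P-z)^{-k}\<x\>^{-\beta}\Vert$ is unbounded on $\delta<|z|<\lambda_0^2$ for some $\delta>0$.
\end{theorem}

The hypotheses of Theorem~\ref{th1} are optimal in the following sense.

\begin{theorem}\sl\label{th3}
Let $\eta:[1,+\infty[\,\to\,]0,+\infty[$ be nonincreasing.

$i)$ If $\int_1^\infty\eta(r)\,dr/r<\infty$, then Theorem~\ref{th1} applies whenever \eqref{h1} holds and, for large $|x|$,
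\begin{equation*}
|XG|+|Xb|\le\eta(|x|)\qquad\text{or}\qquad|G-I_d|+|b-1|\le\eta(|x|)/|x| .
\end{equation*}

$ii)$ If the integral diverges, there is a smooth radial $b$ satisfying \eqref{h1}, with $b=1$ on $B_1$ and $|b-1|+|\nabla b|\le\eta(|x|)/|x|$ elsewhere, such that $P=-b\Delta b$ satisfies
\begin{equation*}
\limsup_{z\to E,\ \im z>0}\big\Vert\one_{B_1}(P-z)^{-1}\one_{B_1}\big\Vert=+\infty\qquad\text{for every }E\in[0,1].
\end{equation*}

$iii)$ For $d\ge2$, the estimate \eqref{b2} can fail near every $E>0$ if $a+a'=2$ is allowed in \eqref{h3}.
\end{theorem}

\begin{remark}\sl\label{rem1}
$i)$ Under \eqref{h1}, each of the following conditions implies \eqref{h2}--\eqref{h4}.
\begin{itemize}
\item[(a)] For large $|x|$, the functions $X^jG$ and $X^jb$ are bounded for $j\le k+1$, and $(G,n)$ satisfies the inequalities \eqref{h3}.
\item[(b)] $k=1$ and $\sum_{j\ge j_0}\Vert\,|XG|+|Xb|\,\Vert_{L^\infty(2^j\le|x|\le2^{j+1})}<\infty$ for some $j_0$.
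\end{itemize}
Condition (a) holds for smooth long range perturbations, for arbitrary measurable coefficients which are homogeneous of degree $0$, and for $G=(2+\sin\log|x|)I_d$, $b=1$.

$ii)$ By dyadic summation, \eqref{b1} and \eqref{b2} imply the corresponding estimates of \cite{BoHa} with weights $\<x\>^{-1/2-\eps}$. In particular the second one holds for $d=1,2$, a possibility raised there. For $k=1$, $d\ge3$ and $\alpha,\beta>1/2$, the right hand side of \eqref{b5} is $\lambda^{\min(0,\alpha+\beta-2)}$. For $k=1$ and $d=2$, it is $|\log\lambda|$ if $\alpha,\beta>1$ and $|\log\lambda|^2$ if $\alpha=\beta=1$.

$iii)$ For smooth long range coefficients and $k=1$, the upper bounds are largely contained in, or accessible from, \cite{BoBu,BoRo,MMT,Va}. To our knowledge, the class of coefficients is new for every $k$, and the full range of weights for $k\ge2$ is new even in the smooth long range case.

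$iv)$ For the operators of \cite{BoHa}, the usual limiting absorption principle at positive energies \cite{JMP,KoTa} extends \eqref{b3} to $|z|<1$. In general $\lambda_0$ must depend on $P$, since H\"older continuous coefficients can produce compactly supported eigenfunctions \cite{Fi}. If $(G,b)=(G_0,b_0)$, the proof gives \eqref{b4} for all $\lambda>0$.

$v)$ We do not treat obstacles, and we do not know whether \eqref{h3} can be replaced by a non-trapping condition at infinity for smooth coefficients.
\end{remark}

The proof rests on Mourre's differential inequality \cite{Mo,JMP}, in the Besov form of \cite{JePe}. As in \cite{Ro}, we apply it to $-\dive G\nabla-zn$. We use an approximate complex dilation, which needs no spectral cut-off. The standard regularity hypothesis of the method is $C^{1,1}$ (see \cite{ABG}). For the coefficients, it amounts to \eqref{h4} with the supremum over the radius moved inside the integral. To work with the weaker condition \eqref{h4}, we show that the solution of the dilated problem with angle $\eps$ lives at $|x|\sim1/\eps$. This comes from the virial identity and Widman's hole filling trick \cite{Wi}. The passage from the scale $|z|^{-1/2}$ to fixed weights follows \cite{Bo2,BoBu}, with Gaussian bounds as the only input. The example in Theorem~\ref{th3} $ii)$ is of Wigner--von Neumann type and uses Pr\"ufer variables, as in \cite{KLS}.

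\section{Proof of the results}

We use the bilinear pairing $(u,v)=\int uv\,dx$ and fix $\chi\in C_0^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. Sums over $R$ run over $1,2,4,\dots$, with $\Omega_1=B_2$ and $\Omega_R=B_{2R}\setminus B_R$ for $R\ge2$. Let $\Vert f\Vert_\CB=\sum_RR^{1/2}\Vert f\Vert_{L^2(\Omega_R)}$. We set
\begin{equation*}
H(z)=-\dive G\nabla-zn:H^1\to H^{-1},\qquad K=H(-1)^{-1},\qquad S=(P+1)^{-1}.
\end{equation*}
Then $(P-z)^{-1}=b^{-1}H(z)^{-1}b^{-1}$ and, for $N\ge1$,
\begin{equation}\label{c1}
(P-z)^{-1}=\sum_{l=1}^{2N}(1+z)^{l-1}S^l+(1+z)^{2N}S^N(P-z)^{-1}S^N .
\end{equation}

We need three classical facts, whose constants depend on the coefficients only through \eqref{h1}. First, $H(-1)$ is an isomorphism from $\<x\>^{-s}H^1$ onto $\<x\>^{-s}H^{-1}$ for every real $s$. To see this, conjugate by $\<\delta x\>^s$ with $\delta$ small and use the Lax--Milgram lemma. Hence, for $M=K$ or $\nabla K$ and all $N$,
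\begin{equation}\label{c2}
\Vert\one_{\Omega_R}M\one_{\Omega_{R'}}\Vert\lesssim\min(R/R',R'/R)^N .
\end{equation}
Second, by Meyers' theorem \cite{Me}, there is $p>2$ such that $\Vert u\Vert_{W^{1,p}(B_1)}\lesssim\Vert u\Vert_{H^1(B_2)}+\Vert\dive G\nabla u\Vert_{L^2(B_2)}$. H\"older's inequality then gives $\gamma_0>0$ with
\begin{equation}\label{c3}
\Vert\one_{B_\delta}K\Vert+\Vert\one_{B_\delta}\nabla K\Vert\lesssim\delta^{\gamma_0},\qquad0<\delta\le1 .
\end{equation}
Third, $bPb^{-1}=-n^{-1}\dive G\nabla$ satisfies Aronson's bounds \cite{Ar} (see \cite{Sa} for a measurable density $n$). Thus, for all $t>0$,
\begin{equation}\label{c4}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le e^{-tP}(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)} .
\end{equation}

Until the end of the proof of Proposition~\ref{p1}, we assume that $(G,b)=(G_0,b_0)$. All constants there depend only on $d$, $k$ and the bounds in \eqref{h1}, \eqref{h3} and \eqref{h4}. We fix $\kappa$ with $a'<\kappa<2-a$. The first lemma says that an approximate solution cannot concentrate near the origin.

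\begin{lemma}\sl\label{l1}
There is $\gamma\in\,]0,1/2]$ with the following property. Let $E\in[1/2,2]$, $0<\delta\le2$, and let $u\in H^1$ solve $H(E)u=f+g$. Then, for $r\ge1$,
\begin{equation*}
\Vert u\Vert^2_{H^1(B_r)}\lesssim(\delta r)^\gamma\big(\Vert u\Vert_{H^1}^2+\delta^{-1}\Vert f\Vert_\CB^2+\delta^{-2}\Vert g\Vert_{H^{-1}}^2\big).
\end{equation*}
\end{lemma}

\begin{proof}
We have $H(E)(u-Kg)=f+(1+E)nKg$ and $\Vert Kg\Vert_{H^1}\lesssim\Vert g\Vert_{H^{-1}}$. So it suffices to prove the estimate for $g\in L^2$, with the $L^2$ norm of $g$.

Let $e(r)=\Vert u\Vert^2_{H^1(B_r)}$ and $\chi_r=\chi(\cdot/r)$, and let $\varphi_t$ be the flow of the vector field $\chi_r(x)x$. Put $q(w)=\int G\nabla w\cdot\nabla\bar w$. The function $u$ minimizes $w\mapsto q(w)-2\re(Enu+f+g,\bar w)$ on $H^1$. A change of variables gives
\begin{equation*}
q(u\circ\varphi_t)=\int\Big(\frac{D\varphi_t\,G\,(D\varphi_t)^T}{\det D\varphi_t}\Big)\circ\varphi_{-t}\ \nabla u\cdot\nabla\bar u\,dx .
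\end{equation*}
The flow preserves rays and $G$ is Lipschitz in $\log|x|$ along them, so this is differentiable at $t=0$ by dominated convergence. Moreover $t\mapsto u\circ\varphi_t$ is differentiable in $L^2$. The vanishing of the derivative of the functional at $t=0$ reads
\begin{align*}
\int\chi_r\big((2-d)G-XG\big)\nabla u\cdot\nabla\bar u+E\int\chi_r(dn+Xn)|u|^2\\
=2\re\int\chi_r(f+g)X\bar u+O\big(e(2r)-e(r)\big).
\end{align*}
Testing the equation with $\chi_r\bar u$, we also get
\begin{equation*}
\int\chi_rG\nabla u\cdot\nabla\bar u-E\int\chi_rn|u|^2=\re\int\chi_r(f+g)\bar u+O\big(e(2r)-e(r)\big).
\end{equation*}
Add $d-\kappa$ times the second identity to the first. The coefficients on the left become $(2-\kappa)G-XG$ and $E(\kappa n+Xn)$, which are uniformly positive by \eqref{h3}. Therefore
\begin{equation*}
e(r)\le C\big(e(2r)-e(r)\big)+C\Vert\<x\>(f+g)\Vert_{L^2(B_{2r})}\,e(2r)^{1/2}.
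\end{equation*}
We move $Ce(r)$ to the left and use $\Vert\<x\>f\Vert_{L^2(B_{2r})}\lesssim r^{1/2}\Vert f\Vert_\CB$. For some $\gamma\in\,]0,1/2]$, this gives
\begin{equation*}
e(r)\le2^{-\gamma}e(2r)+C\big(r\Vert f\Vert_\CB^2+r^2\Vert g\Vert^2\big).
\end{equation*}
The lemma is trivial if $\delta r\ge1$. Otherwise, iterate this inequality until the radius exceeds $1/\delta$.
\end{proof}

We now define the complex dilation. Choose a complex valued $\psi\in C_0^\infty(]-1,1[)$ with $\int s^j\psi(s)\,ds=i^j$ for $0\le j\le k$. If $k=1$, we take $\psi=\psi_1-i\psi_1'$, where $\psi_1\ge0$ is even and has integral $1$. The function $\widetilde\psi=-((s-i)\psi)'$ is orthogonal to polynomials of degree at most $k$. For $m=G$ or $n$ and $0<\eps\le1/2$, set
\begin{equation*}
m_\eps(x)=\int m(e^{\eps s}x)\psi(s)\,ds,\qquad T_\eps(z)=-e^{-2i\eps}\dive G_\eps\nabla-zn_\eps .
\end{equation*}
Then
\begin{equation}\label{d1}
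m_\eps=m+O(\eps),\qquad\im G_\eps\le\eps aG+C\eps^2,\qquad\im n_\eps\ge-\eps a'n-C\eps^2 .
\end{equation}
Indeed, $m_\eps=m+i\eps Xm+O(\eps^2)$ if $k\ge2$, while $\im m_\eps=\eps\int(Xm)(e^{\eps s}x)\psi_1(s)\,ds$ if $k=1$. An integration by parts gives $(\partial_\eps-iX)m_\eps=\eps^{-1}\int m(e^{\eps s}x)\widetilde\psi(s)\,ds$. Consequently
\begin{equation}\label{d2}
|(\partial_\eps-iX)m_\eps|\lesssim
\left\{\begin{aligned}
&\eps^{k-1}&&\text{on }\R^d,\\
&\eps^{-1}\omega(m;r,\eps)&&\text{on }\{r\le|x|\le2r\}.
\end{aligned}\right.
\end{equation}
Let $Z=\{e^{i\vartheta};\ 0\le\vartheta\le\pi/4\}$ and $Z_\eps=\{z;\ \mathrm{dist}(z,Z)<c\eps\}$.

\begin{lemma}\sl\label{l2}
If $c$ and $\eps_0$ are small enough, then for $0<\eps\le\eps_0$ and $z\in Z_\eps$ the operator $T=T_\eps(z):H^1\to H^{-1}$ has an inverse of norm $O(1/\eps)$. Let $f\in L^2$ be real and supported in $B_{2/\eps}$, and put $u=T^{-1}f$ and $\Phi=|(f,u)|+\Vert f\Vert_\CB^2$. Then, for $r\ge1$,
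\begin{equation}\label{d3}
\eps\Vert u\Vert_{H^1}^2\lesssim\Phi,\qquad\eps\Vert u\Vert^2_{H^1(B_r)}\lesssim(\eps r)^\gamma\Phi,\qquad\eps\Vert u\Vert^2_{H^1(|x|>r)}\lesssim(\eps r)^{-2}\Phi .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in Z$, \eqref{d1} gives
\begin{equation*}
\im\big(e^{i(\kappa-2)\eps}G_\eps\big)\le-\eps(2-a-\kappa)G+C\eps^2,\qquad\im\big(e^{i\kappa\eps}zn_\eps\big)\ge\eps(\kappa-a')n-C\eps^2 .
\end{equation*}
Hence $-\im e^{i\kappa\eps}(Tv,\bar v)\gtrsim\eps\Vert v\Vert_{H^1}^2$ for $v\in H^1$. This persists on $Z_\eps$ if $c$ is small, and the Lax--Milgram lemma gives the inverse. We also have $|\im z|\Vert v\Vert^2_{H^1}\lesssim|(H(z)v,\bar v)|$ and $T-H(z)=O(\eps)$. With $\delta=\eps+|\im z|$, it follows that
\begin{equation}\label{d4}
\delta\Vert v\Vert_{H^1}^2\lesssim|(Tv,\bar v)| .
\end{equation}
Taking $v=u$, we get $\delta\Vert u\Vert^2_{H^1}\lesssim\Phi$, and in particular the first bound.

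Next, $H(\re z)u=f+g$ with $\Vert g\Vert_{H^{-1}}\lesssim\delta\Vert u\Vert_{H^1}$. Lemma~\ref{l1} yields $\Vert u\Vert^2_{H^1(B_r)}\lesssim r^\gamma\delta^{\gamma-1}\Phi$. This implies the second bound, since $\delta\ge\eps$.

Finally, let $w=\min(L,\max(1,c_1\eps|x|))$ with $L\ge1$ and $c_1\le1/2$. Then $w=1$ on the support of $f$ and $|\nabla w|\le c_1\eps w$, so
\begin{equation*}
(T(wu),w\bar u)=(f,\bar u)+O(c_1\eps)\Vert wu\Vert^2_{H^1}.
\end{equation*}
For $c_1$ small, \eqref{d4} gives $\eps\Vert wu\Vert_{H^1}^2\lesssim\Phi$. Letting $L\to\infty$ proves the third bound.
\end{proof}

Let $U_tu(x)=e^{dt/2}u(e^tx)$, with generator $A=X+d/2$, and put $\CD=\partial_\eps-iA$. Consider two families $f_\eps,g_\eps$, of class $C^1$ in $L^2$ and supported in $B_{2/\eps}$. For $z\in Z_\eps$, set
\begin{equation*}
u=T_\eps(z)^{-1}f_\eps,\qquad v=T_\eps(z)^{-1}g_\eps,\qquad F(\eps,z)=(g_\eps,u).
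\end{equation*}
The operator $T_\eps(z)$ is symmetric for the bilinear pairing, and
\begin{equation*}
U_tT_\eps(z)U_{-t}=-e^{-2(t+i\eps)}\dive G_\eps(e^tx)\nabla-zn_\eps(e^tx)
\end{equation*}
is a smooth function of $(t,\eps)$ with values in the bounded operators from $H^1$ to $H^{-1}$. Compact support gives $Af_\eps,Ag_\eps\in H^{-1}$. We may therefore apply $\partial_\eps-i\partial_t$ at $t=0$ to the identity $F=(U_tg_\eps,(U_tT_\eps U_{-t})^{-1}U_tf_\eps)$. We obtain
\begin{equation}\label{d5}
\partial_\eps F=(\CD g_\eps,u)+(v,\CD f_\eps)-Q,
\end{equation}
where
\begin{equation*}
Q=\int e^{-2i\eps}\big((\partial_\eps-iX)G_\eps\big)\nabla u\cdot\nabla v-z\big((\partial_\eps-iX)n_\eps\big)uv\ dx .
\end{equation*}

Suppose that $u$ and $v$ satisfy \eqref{d3} with constants $\Phi$ and $\Phi'$. On $B_2$, we use the first line of \eqref{d2}. Outside $B_2$, we use the second line on each annulus $\{r\le|x|\le2r\}$, $r\ge1$, and integrate against $dr/r$. With $h=\eps r$ and $\omega=\omega(G;\cdot)+\omega(n;\cdot)$, the result is
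\begin{equation}\label{d6}
|Q|\lesssim\eps^{k-1}\theta(\eps)\sqrt{\Phi\Phi'},\qquad\theta(\eps)=\eps^{\gamma-1}+\int_0^\infty\min(h^\gamma,h^{-2})\,\frac{\omega(h/\eps,\eps)}{\eps^{k+1}}\,\frac{dh}h .
\end{equation}
By Fubini's theorem and \eqref{h4}, we have $\int_0^{\eps_0}\theta(\eps)\,d\eps\lesssim1$. This is where the localization \eqref{d3} is essential.

\begin{lemma}\sl\label{l3}
Let $0<\eps\le\eps_0$, $z\in Z_\eps$, and let $f\in L^2$ be supported in $B_{1/\eps}$. Then $u=T_\eps(z)^{-1}f$ satisfies \eqref{d3} with $\Phi=\Vert f\Vert_\CB^2$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $f$ is real and $\Vert f\Vert_\CB=1$. For $\eps\le s\le\eps_0$, take $f_s=g_s=\chi(sx)f$. Note that $f_\eps=f$ and $z\in Z_s$. We have $\Vert\CD f_s\Vert_{H^{-1}}\lesssim\mu(s):=\Vert\<x\>f\Vert_{L^2(B_{2/s})}$, and
\begin{equation*}
\int_0^{\eps_0}s^{-1/2}\mu(s)\,ds\lesssim\sum_RR\Vert f\Vert_{L^2(\Omega_R)}\int_0^{2/R}s^{-1/2}ds\lesssim1 .
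\end{equation*}
Lemma~\ref{l2}, \eqref{d5} and \eqref{d6} give $|\partial_sF|\lesssim(s^{-1/2}\mu(s)+\theta(s))(1+|F|)$. Since $|F(\eps_0,z)|\lesssim1$, Gronwall's lemma shows that $|(f,u)|=|F(\eps,z)|\lesssim1$. We conclude by Lemma~\ref{l2}.
\end{proof}

\begin{proposition}\sl\label{p1}
For $z\in Z\setminus\{1\}$, $0\le j\le k-1$ and $R,R'\ge1$, we have
\begin{equation}\label{e1}
\big\Vert\one_{B_R}(P-z)^{-j-1}\one_{B_{R'}}\big\Vert\lesssim\sqrt{RR'}\,(R+R')^j .
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ and $g$ be unit vectors of $L^2$ supported in $B_R$ and $B_{R'}$. By \eqref{c1} with $N=k$, it is enough to bound $\partial_z^j(\phi',H(z)^{-1}\phi)$ by the right hand side of \eqref{e1}, where
\begin{equation*}
\phi=b^{-1}S^kf=(nK)^kb^{-1}f,\qquad\phi'=(nK)^kb^{-1}g .
\end{equation*}
The weighted bounds for $K$ give $\Vert\phi\Vert\lesssim1$ and $\Vert\<x\>^k\phi\Vert\lesssim R^k$, hence $\Vert\phi\Vert_\CB\lesssim R^{1/2}$. We claim that also
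\begin{equation}\label{e2}
\Vert X^l\phi\Vert\lesssim R^k,\qquad0\le l\le k .
\end{equation}
Let $V_l$ be the space of functions $w$ such that $\<x\>^{k-l}X^pw\in L^2$ for $0\le p\le l$. If $l\le k-1$ and $w\in V_l$, then $t\mapsto U_tw$ is $C^l$ in $\<x\>^{l-k}L^2$. By \eqref{h4}, $t\mapsto U_tH(-1)U_{-t}$ is $C^{k-1}$ with values in the isomorphisms from $\<x\>^{l-k}H^1$ to $\<x\>^{l-k}H^{-1}$. Therefore $U_tKw=(U_tH(-1)U_{-t})^{-1}U_tw$ is $C^l$ in $\<x\>^{l-k}H^1$, which implies $Kw\in V_{l+1}$. Multiplication by $n$ preserves $V_{l+1}$. So $nK$ is bounded from $V_l$ to $V_{l+1}$, and \eqref{e2} follows.

Now put $w_\eps=\chi(4\eps x)\phi$ and $f_\eps=\int U_{\eps s}w_\eps\,\psi(s)\,ds$, and define $g_\eps$ from $\phi'$ in the same way. Then $f_\eps$ is supported in $B_{1/\eps}$, $\Vert f_\eps\Vert_\CB\lesssim R^{1/2}$, and $f_\eps\to\phi$ in $L^2$ as $\eps\to0$. Moreover
\begin{equation*}
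\CD f_\eps=\eps^{-1}\int U_{\eps s}w_\eps\,\widetilde\psi(s)\,ds+\int U_{\eps s}(\partial_\eps w_\eps)\,\psi(s)\,ds .
\end{equation*}
For the first term, we use Taylor's formula, the vanishing moments of $\widetilde\psi$ and $\Vert A^kw_\eps\Vert\lesssim R^k$. For the second, we use $|\partial_\eps w_\eps|\lesssim\eps^{-1}\one_{4\eps|x|\ge1}|\phi|$. This gives $\Vert\CD f_\eps\Vert\lesssim\eps^{-1}\min(1,\eps R)^k$. By Lemma~\ref{l3}, \eqref{d5} and \eqref{d6}, we have on $Z_\eps$
\begin{equation*}
|\partial_\eps F|\lesssim\eps^{-3/2}\Big(\sqrt{R'}\min(1,\eps R)^k+\sqrt R\min(1,\eps R')^k\Big)+\eps^{k-1}\theta(\eps)\sqrt{RR'} .
\end{equation*}
Since $\partial_\eps F$ is holomorphic on $Z_\eps$, Cauchy's inequalities bound $\partial_\eps\partial_z^jF$ on $Z$ by $\eps^{-j}$ times this quantity. For $j\le k-1$,
\begin{equation*}
\int_0^{\eps_0}\eps^{-j-3/2}\min(1,\eps R)^k\,d\eps\lesssim R^{j+1/2}.
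\end{equation*}
As $|\partial_z^jF(\eps_0,z)|\lesssim1$, we get $|\partial_z^jF(\eps,z)|\lesssim\sqrt{RR'}(R+R')^j$ uniformly in $\eps$. Finally $H(z)$ is invertible for $\im z>0$ and $T_\eps(z)\to H(z)$ in norm. Thus $\partial_z^jF(\eps,z)\to\partial_z^j(\phi',H(z)^{-1}\phi)$ as $\eps\to0$.
\end{proof}

We return to a general pair $(G,b)$. Let $P^\lambda$ be the operator \eqref{a1} with coefficients $G(x/\lambda)$ and $b(x/\lambda)$. It is unitarily equivalent to $\lambda^{-2}P$ by a dilation.

\begin{proposition}\sl\label{p2}
There is $\lambda_0>0$ such that $P^\lambda$ satisfies \eqref{e1} uniformly for $0<\lambda\le\lambda_0$ and $|z|=1$, $z\ne1$.
\end{proposition}

\begin{proof}
By the functional calculus and by taking adjoints, we may assume that $z\in Z\setminus\{1\}$. In this proof all coefficients are evaluated at $x/\lambda$, and the index $0$ refers to $(G_0,b_0)$. The bounds in \eqref{h1}, \eqref{h3} and \eqref{h4} are invariant under dilations, so Proposition~\ref{p1} applies to $P_0^\lambda$ uniformly in $\lambda$.

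We first show that the difference
\begin{align*}
D=S-S_0={}&(b^{-1}-b_0^{-1})Kb^{-1}+b_0^{-1}K_0(b^{-1}-b_0^{-1})\\
&-b_0^{-1}\big((\nabla K_0)^*(G-G_0)\nabla K+K_0(n-n_0)K\big)b^{-1}
\end{align*}
is small in the norm
\begin{equation*}
\Vert D\Vert_*=\sum_{R_1,R_2}\sqrt{R_1R_2}\,(R_1+R_2)^{k-1}\Vert\one_{\Omega_{R_1}}D\one_{\Omega_{R_2}}\Vert .
\end{equation*}
Up to bounded functions on the left and on the right, each term of $D$ has the form $M_1^*\varrho M_2$. Here $|\varrho|\lesssim|G-G_0|+|b-b_0|$, and $M_1,M_2\in\{1,K,K_0,\nabla K,\nabla K_0\}$ are not both equal to $1$. By \eqref{c2}, the part of $\varrho$ supported in any $Y\subset\Omega_R$ contributes $O(R^k\Vert\varrho\Vert_{L^\infty(Y)})$ to $\Vert D\Vert_*$. By \eqref{h2}, the region $|x|\ge\sqrt\lambda$ therefore contributes $O(\lambda^{k/2})$. If $M_i\ne1$, the geometric mean of \eqref{c2} and \eqref{c3} gives $\Vert\one_{B_{\sqrt\lambda}}M_i\one_{\Omega_R}\Vert\lesssim\lambda^{\gamma_0/4}R^{-N}$ for all $N$. So the region $|x|<\sqrt\lambda$ contributes $O(\lambda^{\gamma_0/4})$, and $\Vert D\Vert_*\to0$ as $\lambda\to0$.

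Next, let
\begin{equation*}
W(z)=\big(S-(1+z)^{-1}\big)^{-1}=-(1+z)-(1+z)^2(P^\lambda-z)^{-1},
\end{equation*}
so that $W=W_0-W_0DW$. For $j\le k-1$, let $C_j$ be the best constant in
\begin{equation*}
\Vert\one_{\Omega_R}\partial_z^jW(z)\one_{\Omega_{R'}}\Vert\le C_j\sqrt{RR'}\,(R+R')^j .
\end{equation*}
It is finite because $z\notin\R$. The corresponding constants for $W_0$ are uniformly bounded. Differentiate the identity $W=W_0-W_0DW$, insert the dyadic decomposition on both sides of $D$, and use
\begin{equation*}
(R+R_1)^l(R_2+R')^{j-l}\le(R+R')^j(R_1+R_2)^j .
\end{equation*}
We get $\sum_jC_j\le C+C\Vert D\Vert_*\sum_jC_j$. Hence $\sum_jC_j\lesssim1$ for small $\lambda$. Summing over the annuli gives \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply \eqref{c1} to $P^\lambda$ with $N=\max(k,d)$, and differentiate $k-1$ times. For $|z|=1$, this writes $(P^\lambda-z)^{-k}$ as a combination, with bounded coefficients, of the operators $S^l$, $k\le l\le2N$, and $S^N(P^\lambda-z)^{-j}S^N$, $1\le j\le k$.

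We estimate $S^l=\frac1{(l-1)!}\int_0^\infty t^{l-1}e^{-t}e^{-tP^\lambda}dt$ by \eqref{c4}. In particular, the kernel of $S^N$ is $O(e^{-c|x-y|})$, so that
\begin{equation*}
\sum_RR^s\Vert S^Nf\Vert_{L^2(\Omega_R)}\lesssim[f]_s:=\Vert f\Vert_{L^1(\Omega_1)}+\sum_{R\ge2}R^s\Vert f\Vert_{L^2(\Omega_R)} .
\end{equation*}
Together with Proposition~\ref{p2}, this gives, for $|z|=1$ and $z\neq1$,
\begin{equation}\label{f1}
\begin{aligned}
|(g,(P^\lambda-z)^{-k}f)|\lesssim{}&\int_0^\infty t^{k-1}e^{-ct}\big\Vert e^{t\Delta}|f|\big\Vert\,\big\Vert e^{t\Delta}|g|\big\Vert\,dt\\
&+[f]_{k-1/2}[g]_{1/2}+[f]_{1/2}[g]_{k-1/2}.
\end{aligned}
\end{equation}

$i)$ Let $f$ be a unit vector supported in $B_R$, $R>0$. Then $[f]_s\lesssim R^{1/2}\<R\>^{s-1/2}$ for $s\ge1/2$, and
\begin{equation}\label{f2}
\big\Vert e^{t\Delta}|f|\big\Vert\lesssim\min(1,R/\sqrt t)^{d/2}\le R^{1/2}t^{-1/4}.
\end{equation}
So \eqref{f1} gives $\Vert\one_{B_R}(P^\lambda-z)^{-k}\one_{B_{R'}}\Vert\lesssim\sqrt{RR'}(1+R+R')^{k-1}$. This is \eqref{b4} after rescaling.

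$ii)$ Put $w_\alpha=\<x\>^{-\alpha}$ and $\Lambda_\alpha(\lambda)=\lambda^{d/2}\Vert w_\alpha\Vert_{L^2(B_{1/\lambda})}$. For $\lambda\le1/2$, we have $\Lambda_\alpha(\lambda)\asymp\lambda^{\widetilde\alpha}$, with an extra factor $|\log\lambda|^{1/2}$ if $\alpha=d/2$. Since $\alpha>k-1/2$, we have $[w_\alpha(\cdot/\lambda)g]_{k-1/2}\lesssim\Lambda_\alpha(\lambda)\Vert g\Vert$. For unit vectors $f,g$ and $|z|=\lambda^2$, rescaling \eqref{f1} yields
\begin{align*}
|(g,w_\alpha(P-z)^{-k}w_\beta f)|\lesssim{}&1+\int_4^\infty t^{k-1}e^{-c\lambda^2t}\big\Vert e^{t\Delta}w_\beta|f|\big\Vert\,\big\Vert e^{t\Delta}w_\alpha|g|\big\Vert\,dt\\
&+\lambda^{-\sigma}|\log\lambda|^{\nu/2}.
\end{align*}
The last term is bounded by the right hand side of \eqref{b5} in all three cases. Splitting $w_\alpha$ at $|x|=\sqrt t$, we find $\Vert e^{t\Delta}w_\alpha\Vert\lesssim\Lambda_\alpha(t^{-1/2})$ for $t\ge4$. The integral is thus at most a multiple of $\int_4^\infty t^{\sigma/2-1}(\log t)^{\nu/2}e^{-c\lambda^2t}dt$. This proves the upper bound when $\sigma\ne0$. When $\sigma=0$, we use the Cauchy--Schwarz inequality and
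\begin{equation*}
\int_4^\infty t^{\widetilde\alpha-1}e^{-c\lambda^2t}\big\Vert e^{t\Delta}w_\alpha|g|\big\Vert^2dt\lesssim|\log\lambda|^{2\ell(\alpha)} .
\end{equation*}
For $\alpha\ge d/2$, this follows from the preceding bound on $e^{t\Delta}w_\alpha$. For $\alpha<d/2$, the spectral theorem bounds the integral by $C\Vert(-\Delta)^{-\alpha/2}w_\alpha|g|\Vert^2$. This is $O(1)$ because $(-\Delta)^{-\alpha/2}|x|^{-\alpha}$ is bounded on $L^2$ (see \cite{StWe}).

For the lower bound, take $z=-\lambda^2$ and $f,g\ge0$. By \eqref{c4},
\begin{equation*}
(g,w_\alpha(P+\lambda^2)^{-k}w_\beta f)\gtrsim\int_1^{\lambda^{-2}}t^{k-1-d/2}\Big(\int_{B_{\sqrt t}}w_\alpha g\Big)\Big(\int_{B_{\sqrt t}}w_\beta f\Big)dt .
\end{equation*}
We indicate the choice of $g$, normalized in $L^2$; the choice of $f$ is the same with $\beta$ in place of $\alpha$. If $\sigma<0$, take $g$ proportional to $\one_{B_1}$. If $\sigma>0$, take $g$ proportional to $w_\alpha\one_{B_{1/(2\lambda)}}$. The range $t\ge(2\lambda)^{-2}$ then contributes $\lambda^{-2k}\Lambda_\alpha(\lambda)\Lambda_\beta(\lambda)$, as required. If $\sigma=0$, take $g$ proportional to $w_{d/2}\one_{B_{1/\lambda}}$ when $\alpha\le d/2$, and to $\one_{B_1}$ when $\alpha>d/2$. For $\lambda^{-1}\le t\le\lambda^{-2}$, we then have
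\begin{equation*}
\int_{B_{\sqrt t}}w_\alpha g\gtrsim t^{d/4-\widetilde\alpha/2}|\log\lambda|^{\ell(\alpha)-1/2}.
\end{equation*}
The remaining integral is $\int dt/t=|\log\lambda|$, and \eqref{b5} follows.

$iii)$ Taking adjoints and increasing $\alpha$, we may assume that $\alpha=k-1/2$. The form of $P$ is comparable to $\Vert\nabla(bu)\Vert^2$, so $0$ belongs to the spectrum and is not an eigenvalue. Hence there are an open interval $I\Subset\,]0,\lambda_0^2[$, $\varphi\in C_0^\infty(I)$ and $f\in C_0^\infty(\R^d)$ with $u_0=\varphi(P)f\ne0$. Conjugation by $\<\delta|\im z|x\>^s$ with $\delta$ small gives $\Vert\<x\>^s(P-z)^{-1}\<x\>^{-s}\Vert\lesssim|\im z|^{-1-s}$ for bounded $z$ and $s\ge0$. By the Helffer--Sj\"ostrand formula, $\<x\>^su_0\in L^2$ for every $s$.

Suppose that $\<x\>^{-\alpha}(P-z)^{-k}\<x\>^{-\beta}$ is uniformly bounded for $\re z\in I$ and small $\im z>0$. With $u(t)=e^{-itP}u_0$, Plancherel's theorem gives
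\begin{equation*}
\int_0^\infty t^{2k-2}e^{-2yt}\Vert\<x\>^{-\alpha}u(t)\Vert^2dt=c\int_\R\Vert\<x\>^{-\alpha}(P-E-iy)^{-k}u_0\Vert^2dE\lesssim1
\end{equation*}
uniformly as $y\to0^+$. Here we have used the functional calculus for $E\notin I$. On the other hand, for $w=\min(|x|,L)$,
\begin{equation*}
\Big|\frac d{dt}\Vert wu\Vert^2\Big|\lesssim\Vert\nabla(bu)\Vert\,\Vert wu\Vert\lesssim\Vert P^{1/2}u_0\Vert\,\Vert wu\Vert .
\end{equation*}
Thus $\Vert\,|x|u(t)\Vert\lesssim\<t\>$, and half of the mass of $u(t)$ lies in $|x|\le C\<t\>$. It follows that $t^{2k-2}\Vert\<x\>^{-\alpha}u(t)\Vert^2\gtrsim1/t$ for $t\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part $ii)$ is \eqref{b4} with $k=1$. For $iii)$, the condition $\alpha,\beta>1/2$ is necessary by Theorem~\ref{th2} $iii)$. Assume that it holds. If one of $\alpha,\beta$ is at least $d/2\ge3/2$, then $\sigma<0$ and $\alpha+\beta>2$. Otherwise $\sigma=2-\alpha-\beta$ and $\ell(\alpha)=\ell(\beta)=0$. In both cases, \eqref{b5} is bounded exactly when $\alpha+\beta\ge2$.

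To prove $i)$, note that \eqref{c4} and \eqref{f2} give, for $d\ge2$,
\begin{equation*}
\Vert P^{-1/4}\one_{B_R}\Vert^2\lesssim\int_0^\infty t^{-1/2}\min(1,R/\sqrt t)^d\,dt\lesssim R .
\end{equation*}
If $\re z\le0$, then $|s-z|\ge s$ for $s\ge0$, and \eqref{b1} follows from the spectral theorem. If $\re z>0$, write
\begin{equation*}
(\sqrt P-z)^{-1}=2z(P-z^2)^{-1}+(\sqrt P+z)^{-1}.
\end{equation*}
The first term is controlled by \eqref{b2} and the second by the previous case.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem1} $i)$]
Take $t_0$ large and a smooth function $\zeta\ge t_0$ with $0\le\zeta'\le1$, constant near $-\infty$ and equal to $t$ near $+\infty$. For $m=G$ or $n$ and $|y|=1$, put $m_0(e^ty)=m(e^{\zeta(t)}y)$. Then $m-m_0$ has compact support, so \eqref{h2} holds.

In case (a), \eqref{h3} is preserved because $0\le\zeta'\le1$ and $a,a'\ge0$. Taylor's formula gives $\omega(m_0;r,\tau)\lesssim\tau^{k+1}$, hence \eqref{h4}. In case (b), $\Vert Xm_0\Vert_{L^\infty}$ is small for large $t_0$, which gives \eqref{h3}. Moreover $\omega(m_0;r,\tau)\le\tau\Vert Xm_0\Vert_{L^\infty(r/e\le|x|\le2er)}$. The last norm is integrable against $dr/r$, and \eqref{h4} follows.
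\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
$i)$ We have $\sum_j\eta(2^j)<\infty$. Use Remark~\ref{rem1} $i)$ (b) in the first case, and $(G_0,b_0)=(I_d,1)$ in the second.

$ii)$ We may assume that $\eta\le1/4$. Call $n$ admissible if it is smooth, radial, equal to $1$ on $B_1$, and $|n-1|+|\nabla n|\le\eta(|x|)/|x|$ elsewhere. Then $b=n^{-1/2}$ satisfies the same bound. With $f=\one_{B_1}$, put
\begin{equation*}
F_n(z)=(f,(-\Delta-zn)^{-1}f)=(f,(P-z)^{-1}f).
\end{equation*}
Let $n$ be admissible with $n-1$ compactly supported, and let $\mu\in\,]0,1]$ and $R,M>0$. We claim that $n$ can be modified on a compact subset of $\{|x|>R\}$, remaining admissible, so that $|F_n(\mu^2+i/T)|>M$ for some $T>M$.

Let $v$ be the regular radial solution of $-\Delta v=\mu^2nv$ with $v(0)=1$. It is positive on $B_1$, since $\mu\le1$, and the modification does not change it there. The function $w=r^{(d-1)/2}v$ solves $w''=-(\mu^2+q)w$, where $q=\mu^2(n-1)-c_dr^{-2}$ and $c_d=(d-1)(d-3)/4$. Writing $w=p\sin\vartheta$ and $w'=\mu p\cos\vartheta$ with $p>0$, we get
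\begin{equation*}
\vartheta'=\mu+\frac q\mu\sin^2\vartheta,\qquad(\log p)'=-\frac q{2\mu}\sin2\vartheta .
\end{equation*}
Increase $R$ so that $R>1$, $|c_d|R^{-2}\le\mu^2/4$, and $n=1$ for $r\ge R$. For a large $R'$, choose $\xi\in C_0^\infty(]R,+\infty[)$ with $\xi\ge0$ and
\begin{equation*}
4\xi+|\xi'|\le\frac{\eta(r)}r,\qquad\xi\ge c\,\frac{\eta(r+2)}{r+2}\quad\text{on }[R+2,R'],
\end{equation*}
where $c>0$ is an absolute constant. A small multiple of a mollification of $\one_{[R+1,R'+1]}\,\eta(r+1)/(r+1)$ will do. For $r\ge R$, set $n=1+\xi\sin2\vartheta$, where $\vartheta$ solves the resulting nonlinear equation with the given value $\vartheta(R)$. Then $\mu/2\le\vartheta'\le3\mu/2$, so the new $n$ is admissible. The limit $p_\infty>0$ of $p$ at infinity satisfies
\begin{equation*}
\log p_\infty\le C-\frac\mu2\int\xi\sin^22\vartheta\,dr ,
\end{equation*}
with $C$ independent of $R'$. On every interval of length $2\pi/\mu$ in $[R,+\infty[$, the integral of $\sin^22\vartheta$ is at least $\pi/(3\mu)$. Since $\eta(r)/r$ is nonincreasing and not integrable, $p_\infty\to0$ as $R'\to\infty$.

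Now let $z=\mu^2+i/T$, $u=(-\Delta-zn)^{-1}f$ and $v_T=\chi(x/T)v$. For large $T$, we have $\Vert v\Vert_{H^1(B_{2T})}\le Cp_\infty T^{1/2}$ with $C$ depending only on $d$. Hence $\Vert(-\Delta-zn)v_T\Vert\lesssim p_\infty T^{-1/2}$. Taking imaginary parts in the equation for $u$ gives $\Vert u\Vert^2\le2T|F_n(z)|$. Therefore
\begin{equation*}
0<\int_{B_1}v\,dx=(u,(-\Delta-zn)v_T)\lesssim p_\infty|F_n(z)|^{1/2}.
\end{equation*}
Choosing first $R'$ and then $T$ large proves the claim.

If two admissible functions $n$ and $\widetilde n$ agree on $B_R$ and $z\notin\R$, the resolvent identity gives
\begin{equation*}
|F_{\widetilde n}(z)-F_n(z)|\le C_z\Vert(-\Delta-zn)^{-1}f\Vert_{L^2(|x|>R)} .
\end{equation*}
This tends to $0$ as $R\to\infty$, uniformly in $\widetilde n$. Let $(\mu_l^2)_{l\ge1}$ be dense in $]0,1]$. Starting from $n=1$, apply the claim successively with $\mu=\mu_l$ and $M=l+1$, and call $z_l$ the resulting point. Let the radii tend to infinity so fast that all the steps after the $l$-th together change $F_n(z_l)$ by less than $1$. The limit $n$ is admissible and $|F_n(z_l)|>l$. Every $E\in[0,1]$ is an accumulation point of $(z_l)$, which proves $ii)$.

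$iii)$ Let $\zeta$ be smooth and $2$-periodic, with $\zeta'\le2$ and $\zeta(t)=2t$ on $[0,1]$. Take $b=b_0=1$ and $G=G_0=e^{\zeta(\log|x|)}I_d$. Then \eqref{h1}, \eqref{h2} and \eqref{h4} hold, and so do the inequalities in \eqref{h3} with $a=2$ and $a'=0$. For $R=e^{2j}$, we have
\begin{equation*}
P=-R^{-2}\big(X^2+d\,X+\Delta_{{\mathbb S}^{d-1}}\big)\qquad\text{on }\{R<|x|<2R\}.
\end{equation*}
Let $u=\varphi(|x|/R)Y_l(x/|x|)$, where $\varphi\in C_0^\infty(]1,2[)$ is fixed and nonzero and $Y_l$ is a spherical harmonic of degree $l=\lfloor R\sqrt E\rfloor$. With $z=R^{-2}(l(l+d-2)+i)$, we have $\Vert(P-z)u\Vert\lesssim R^{-2}\Vert u\Vert$. Hence $\Vert\one_{B_{2R}}(P-z)^{-1}\one_{B_{2R}}\Vert\gtrsim R^2$. Since $z\to E$ as $j\to\infty$, this contradicts \eqref{b2}.
\end{proof}

\end{document}
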